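\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Sys}{\mathfrak{S}}
\newcommand{\CG}{\mathsf{CG}}
\newcommand{\snd}[3]{\mathit{send}(#1,#2,#3)}
\newcommand{\rcv}[3]{\mathit{rec}(#1,#2,#3)}

\begin{document}
\title{On deciding $k$-synchronizability by pumping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A system of communicating automata is $k$-synchronizable when each of its
executions can be rescheduled as a series of rounds, in which at most $k$
messages are sent and then some of them are received. Di Giusto, Laversa and
Lozes proved, for mailbox and for peer-to-peer communication, that this property
is decidable and that reachability is decidable for the systems that have it. We
derive both results from one elementary pumping lemma. For a system with
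processes $\PP$ and global control states $L$, reachability under
$k$-synchronizability has witnesses of length less than $2k|L|$, and failure of
$k$-synchronizability has witnesses of length at most $4k(k+2)(|\PP|+1)|L|$. The
proof needs no analysis of causal delivery, no automaton construction and no
logic.
\end{abstract}

\section{Introduction}

Finite state machines that communicate through unbounded FIFO buffers are a
standard model of asynchronous programs. The model is Turing
powerful~\cite{BZ83}, so verification concentrates on subclasses. A subclass is
most useful when two problems are decidable: reachability for the systems in the
class, and membership in the class. With this aim, Bouajjani
\emph{et al.}~\cite{BEJQ18} introduced $k$-synchronizable systems. Their
executions can be rescheduled into rounds of at most $k$ sends followed by
receives of messages sent in the same round. Di Giusto, Laversa and
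Lozes~\cite{DLL20} found errors in the original decision procedures. They proved
that both problems are decidable, for mailboxes as well as for peer-to-peer
buffers.

The main obstacle in their proof is that, with mailboxes, the rescheduled
sequence need not be an execution. An automaton that reads a sequence of rounds
must therefore check that it can be reordered into one, a property called
\emph{causal delivery}. For membership, two further automata are run on an
instrumented system. The shortest proof we know of, due to Bollig
\emph{et al.}~\cite{BDFLLS21}, replaces these constructions by logic. It
expresses the relevant properties in MSO, bounds the special tree-width of the
behaviours to be examined, and invokes the decidability of MSO at bounded special
tree-width.

In this work we avoid the obstacle. To bound the length of a witness, it is
enough to shorten an execution that is already given. We use the rounds only to
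\emph{choose} some messages, namely those lying between two occurrences of the
same control state, and we \emph{delete} them from the original execution.
Deleting whole messages cannot break the FIFO discipline, so causal delivery
never has to be checked. This settles reachability. For membership, we show that
a shortest violation is caused by a bounded number of rounds, and we delete
elsewhere. The only outside facts we use are the pigeonhole principle and the
topological ordering of the strongly connected components of a graph.

\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:prelim} fixes the model and shows that messages can be deleted.
Section~\ref{sec:ksync} recalls $k$-synchronizability and its graphical
characterisation. Reachability is treated in Section~\ref{sec:reach}, membership
in Section~\ref{sec:member}, and peer-to-peer systems in Section~\ref{sec:p2p}.
Section~\ref{sec:conc} discusses related work.

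\section{Preliminaries}\label{sec:prelim}

We fix finite sets $\PP$ of processes and $\VV$ of payloads. For $p,q\in\PP$ and
$v\in\VV$ there are two actions: $\snd pqv$, performed by $p$, and $\rcv pqv$,
performed by $q$. Until Section~\ref{sec:p2p}, each process $q$ owns one buffer,
its \emph{mailbox}. All actions $\snd pqv$ write to it and all actions
$\rcv pqv$ read from it. The occurrences of actions in a sequence $e$ are its
\emph{events}, and $|e|$ is their number.

\begin{definition}[System]
A system $\Sys$ consists of a finite automaton $(L_p,\delta_p,l^0_p)$ for each
$p\in\PP$, whose transitions are labelled by actions performed by $p$. We write
$L=\prod_{p\in\PP}L_p$ for the set of global control states.
\end{definition}

\begin{definition}[Execution]\label{def:exec}
A sequence of actions is \emph{FIFO} if, for every buffer and every $i$, the
$i$th receive from the buffer, when it exists, comes after the $i$th send to the
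buffer and carries the same triple $(p,q,v)$. These two events are then
\emph{matched}.

An \emph{execution} of $\Sys$ is a FIFO sequence in which the events of each
process $p$ label a path of its automaton starting at $l^0_p$. It \emph{reaches}
$l=(l_p)_{p\in\PP}\in L$ if these paths can be chosen to end in the states $l_p$.
\end{definition}

This is the usual semantics: buffers start empty, a send appends to a buffer, and
a receive removes its head. As intended in~\cite{DLL20}, a receive names the
sender of what it removes. A receive that accepts any sender is modelled by one
transition per sender.

A \emph{message} of a FIFO sequence is a matched pair of events or an unmatched
send, so every event belongs to exactly one message. The order of the events on
each process, together with the matching, forms the message sequence chart (MSC)
of the sequence. A \emph{linearisation} of the MSC is a reordering of the events
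that preserves the order on each process and keeps each matched send before its
receive.

\begin{definition}[Conflict graph~\cite{BEJQ18}]
The vertices of the conflict graph $\CG(e)$ of a FIFO sequence $e$ are the
messages of $e$. For distinct messages $x,y$, there is an edge $x\to y$ if an
event of $x$ precedes an event of $y$ on the same process. It is an \emph{RS
edge} if a receive of $x$ precedes the send of $y$ on the same process.
\end{definition}

For a set $D$ of messages of $e$, let $e-D$ be the sequence obtained by erasing
all events of the messages in $D$.

\begin{lemma}[Deletion]\label{lem:del}
If $e$ is FIFO, then so is $e-D$. Its messages are the messages of $e$ outside
$D$, and $\CG(e-D)$ is the subgraph of $\CG(e)$ that they induce, with the same
RS edges.
\end{lemma}

\begin{proof}
Fix a buffer and list the messages sent to it in order of sending. The receives
from this buffer are those of an initial segment of the list, in the same order,
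each after its send. This remains true when some messages are erased. So $e-D$ is
FIFO and the remaining events are matched as before. The edges between two
messages depend only on the relative order of their events, which is unchanged.
\qed
\end{proof}

\section{$k$-synchronizable systems}\label{sec:ksync}

From now on an integer $k\geq1$ is given. A \emph{$k$-exchange} is a sequence of
at most $k$ sends followed by at most $k$ receives.

\begin{definition}[$k$-synchronizable~\cite{DLL20}]\label{def:ksync}
An execution is $k$-synchronizable if its MSC has a linearisation $e_1\cdots e_n$
in which every $e_i$ is a $k$-exchange and every message lies within a single
$e_i$. A system is $k$-synchronizable if all its executions are.
\end{definition}

The definition in~\cite{DLL20} also asks that the MSC satisfy causal delivery.
This means that, in some linearisation, a send to a mailbox is matched only if
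all earlier sends to that mailbox are matched and received before it. An
execution is itself such a linearisation, so the condition is void here. The
linearisation $e_1\cdots e_n$, on the other hand, need not be FIFO.

\begin{example}\label{ex:notfifo}
For every $n$, the sequence
\[
f_n=\snd rpb^n\cdot\snd rqc\cdot\snd pqa\cdot\rcv rpb^n\cdot\rcv rqc
\]
is FIFO. Its MSC has the following linearisation into $1$-exchanges:
\[
\snd pqa\cdot\big(\snd rpb\,\rcv rpb\big)^n\cdot\snd rqc\,\rcv rqc .
\]
This one is not FIFO, since $c$ overtakes $a$ in the mailbox of $q$. Still, each
middle exchange designates a message, and deleting that message from $f_n$ gives
the FIFO sequence $f_{n-1}$.
\end{example}

We use one certificate for $k$-synchronizability and one for its failure.

\begin{definition}[Decomposition, obstruction]
A \emph{decomposition} of an execution $e$ is a partition of its messages into
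non-empty \emph{blocks} $B_1,\dots,B_n$ of size at most $k$, such that no edge of
$\CG(e)$ goes from a block to an earlier block and no RS edge lies inside a
block. An \emph{obstruction} is a closed walk in $\CG(e)$ that visits more than
$k$ distinct messages or uses an RS edge.
\end{definition}

The next lemma restates Theorem~1 of~\cite{DLL20}. We include its proof.

\begin{lemma}[Graphical characterisation]\label{lem:char}
For an execution $e$, the following are equivalent:
(i)~$e$ is $k$-synchronizable;
(ii)~$e$ has no obstruction;
(iii)~$e$ has a decomposition.
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii). Give each message the index of the $k$-exchange that
contains it. The index does not decrease along an edge, and it increases along an
RS edge. Hence a closed walk uses no RS edge and stays in one $k$-exchange, which
has at most $k$ messages.

(ii)$\Rightarrow$(iii). Take the strongly connected components of $\CG(e)$ in
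topological order. Each of them has a closed walk through all its vertices and
edges, so it has at most $k$ messages and no RS edge.

(iii)$\Rightarrow$(i). Let $e_i$ list the sends of $B_i$ and then the receives of
$B_i$, both in the order of $e$. This is a $k$-exchange, and each matched send
precedes its receive. Let $a$ precede $b$ on some process in $e$. Either $b$ is
in a later block than $a$, or they are in the same block and it is not the case
that $a$ is a receive and $b$ a send. In both cases $a$ precedes $b$ in
$e_1\cdots e_n$, which is therefore a linearisation.
\qed
\end{proof}

\section{Decidability of reachability for $k$-synchronizable systems}
\label{sec:reach}

Both decidability results come from the following lemma. Its marked blocks are
those that we wish to keep.

\begin{lemma}[Pumping]\label{lem:pump}
Let $e$ be an execution that reaches $l$, with a decomposition in which at most
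$c$ blocks are marked. If $|e|\geq 2k(c+1)|L|$, then there is a non-empty union
$D$ of unmarked blocks such that $e-D$ is an execution that reaches $l$.
\end{lemma}

\begin{proof}
Let $B_1,\dots,B_n$ be the blocks. Each has at most $2k$ events, so
$n\geq(c+1)|L|$. For each process $p$, fix a path of its automaton from $l^0_p$
to $l_p$ labelled by its events in $e$. Since no edge goes to an earlier block,
this path performs the events of $p$ in $B_1$, then those in $B_2$, and so on.
For $0\leq i\leq n$, let $l^i\in L$ be the tuple of states of these paths after
the events of $B_1\cup\dots\cup B_i$, and let $c_i$ be the number of marked
blocks among $B_1,\dots,B_i$.

The $n+1$ pairs $(l^i,c_i)$ take at most $(c+1)|L|$ values, so
$(l^i,c_i)=(l^j,c_j)$ for some $i<j$. Put $D=B_{i+1}\cup\dots\cup B_j$. None of
these blocks is marked, because $c_i=c_j$. On the path of each process $p$, the
events of $D$ form a possibly empty loop from $l^i_p$ to $l^j_p=l^i_p$. Removing
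it leaves a path from $l^0_p$ to $l_p$, labelled by the events of $p$ in $e-D$.
Finally, $e-D$ is FIFO by Lemma~\ref{lem:del}.
\qed
\end{proof}

\begin{theorem}\label{thm:reach}
Every reachable control state of a $k$-synchronizable system is reached by an
execution of length less than $2k|L|$. In particular, reachability is decidable
for $k$-synchronizable systems.
\end{theorem}

\begin{proof}
A shortest execution that reaches the state has a decomposition by
Lemma~\ref{lem:char}. By Lemma~\ref{lem:pump} with $c=0$, its length is less than
$2k|L|$. There are finitely many sequences of such length, and
Definition~\ref{def:exec} can be checked on each.
\qed
\end{proof}

\begin{remark}
One may also mark, for each non-empty buffer, the block of its oldest unmatched
message. Pumping then preserves which buffers are empty and the heads of the
others. So deadlocks, unspecified receptions and orphan messages can be detected
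by bounded search as well.
\end{remark}

\paragraph{\bf Comparison with \cite{DLL20}.}
There, reachability is decided by an automaton that generates $k$-exchanges one
after the other. It needs a characterisation of causal delivery by extended
conflict graphs, and summary nodes that record the effect of past unmatched
sends. In Lemma~\ref{lem:pump} the two cuts only have to agree on the control
state, because the events that remain keep their order in the real execution.

\section{Decidability of $k$-synchronizability for mailbox systems}
\label{sec:member}

We now shorten an execution that is not $k$-synchronizable. As
in~\cite{BEJQ18,DLL20}, we start from one that becomes $k$-synchronizable when
its last event is removed. This time some blocks have to be marked.

\begin{example}
Let $k=2$ and consider
\[
\begin{array}{l}
\snd pqa\cdot\big(\snd prb\,\rcv prb\big)^n\cdot{}\\[2pt]
\qquad\snd qrc\,\rcv qrc\cdot\rcv pqa .
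\end{array}
\]
Without the last event, the conflict graph is acyclic. With it, $a\to b\to c\to a$
is an obstruction for each of the $n$ messages $b$. We may delete all of these
messages but one, whereas deleting all of them destroys the violation.
\end{example}

The next lemma limits the number of blocks to be marked.

\begin{lemma}[Shortcuts]\label{lem:short}
Let $e$ be an execution with a decomposition. A shortest path from one message to
another in $\CG(e)$ meets at most $|\PP|+1$ blocks.
\end{lemma}

\begin{proof}
Otherwise, more than $|\PP|$ edges of the path lead to a strictly later block.
Two of them, $x\to x'$ and further on $y\to y'$, arise from events of the same
process. Thus $x$ and $y'$ both have an event on that process, and $x$ is in an
earlier block than $y'$. The event of $x$ comes first, since no edge goes to an
earlier block. So $x\to y'$ is an edge, and it shortens the path.
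\qed
\end{proof}

\begin{theorem}\label{thm:member}
A system that is not $k$-synchronizable has an execution of length at most
\[
N=4k(k+2)(|\PP|+1)\,|L|
\]
that is not $k$-synchronizable. In particular, given a system and $k\geq1$, it is
decidable whether the system is $k$-synchronizable.
\end{theorem}

\begin{proof}
Let $f=e\cdot a$ be a shortest execution that is not $k$-synchronizable, with $a$
its last event, and let $m$ be the message of $f$ containing $a$. The execution
$e$ is $k$-synchronizable, so we can fix a decomposition of it. If $a$ is a
receive, we also write $m$ for its send, which is an unmatched message of $e$.
Then $\CG(e)$ is a subgraph of $\CG(f)$, and the two graphs coincide outside $m$.

\emph{Choosing an obstruction.}
By Lemma~\ref{lem:char}, $f$ has an obstruction. If it visits distinct messages
$x_0,\dots,x_k$, join $x_0$ to $x_1$, \dots, $x_{k-1}$ to $x_k$, and $x_k$ to
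$x_0$ by shortest paths of $\CG(f)$. Otherwise it uses an RS edge $x\to y$, which
we complete by a shortest path from $y$ to $x$. Either way we obtain an
obstruction $W$ whose vertices lie on at most $k+1$ shortest paths of $\CG(f)$.

\emph{Marking.}
Each of these paths visits $m$ at most once, so removing $m$ leaves at most two
pieces. Each piece is a path of $\CG(e)$. It is a shortest one there, since it is
a shortest one in the larger graph $\CG(f)$. By Lemma~\ref{lem:short}, it meets
at most $|\PP|+1$ blocks. Mark the blocks met by all the pieces, and also the
block of $m$ if $a$ is a receive. The number of marked blocks is at most
\[
c=2(k+1)(|\PP|+1)+1 .
\]

\emph{Pumping.}
Since $f$ is an execution, $e$ reaches a control state $l$ in which the process
of $a$ has a transition labelled by $a$. Suppose that $|e|\geq2k(c+1)|L|$.
Lemma~\ref{lem:pump} gives a non-empty set $D$ of messages, containing neither
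$m$ nor any message of $W$, such that $e-D$ is an execution that reaches $l$. By
Lemma~\ref{lem:del}, the sequence $f-D=(e-D)\cdot a$ is FIFO, so it is an
execution too. By the same lemma it still has the obstruction $W$, so it is not
$k$-synchronizable. This contradicts the minimality of $f$. Hence
$|f|\leq 2k(c+1)|L|\leq N$.

To decide $k$-synchronizability, enumerate the finitely many executions of length
at most $N$ and test Definition~\ref{def:ksync} on each of them.
\qed
\end{proof}

\paragraph{\bf Comparison with \cite{DLL20}.}
There, the message $m$ is rerouted through an additional process. One automaton
checks that the rerouted behaviour comes from a real execution, and a second one
measures the strongly connected component of $m$. Here Lemma~\ref{lem:del} makes
the first check unnecessary, and Lemma~\ref{lem:short} replaces the second.

\section{$k$-synchronizability for peer-to-peer systems}\label{sec:p2p}

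A peer-to-peer system has one buffer for each ordered pair $(p,q)$, written by
the actions $\snd pqv$ and read by the actions $\rcv pqv$. All definitions are
now read with these buffers. Causal delivery then concerns sends to the same
peer-to-peer buffer, and again every execution satisfies it.

\begin{theorem}\label{thm:p2p}
Theorems~\ref{thm:reach} and~\ref{thm:member} hold for peer-to-peer systems, with
the same bounds.
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{lem:del} treats one buffer at a time, whatever actions
are assigned to it, so it applies unchanged. The other proofs use only that lemma
and the facts that being FIFO is decidable and is inherited by prefixes, with the
same matching.
\qed
\end{proof}

For the same reason, the results hold for every assignment of the pairs $(p,q)$
to FIFO buffers, including mixtures of mailboxes and private channels.

\section{Concluding remarks and related works}\label{sec:conc}

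Theorems~\ref{thm:reach}--\ref{thm:p2p} contain the four decidability theorems
of~\cite{DLL20}, with no additional hypothesis. They also bound the length of
witnesses linearly in the number of global control states and polynomially in $k$
and $|\PP|$. The procedures are exhaustive searches, and we claim no gain in
running time. Nor do we construct an automaton for the MSCs of $k$-synchronizable
executions, as is done in~\cite{DLL20}.

Several ingredients are inherited. Conflict graphs for message passing and the
use of a minimal violation are due to Bouajjani \emph{et al.}~\cite{BEJQ18}.
Lemma~\ref{lem:char} is their characterisation as corrected in~\cite{DLL20}.
Cutting an MSC along strongly connected components goes back at least to
H\'elou\"et and Le Maigat~\cite{HL00}. The shortcut in Lemma~\ref{lem:short} is
of the same kind as the one behind the critical cycles of Shasha and
Snir~\cite{SS88}. What we add is the deletion of rounds from the unscheduled
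execution, together with the bound on the number of rounds that must be kept. We
have not found this argument in earlier work.

The closest earlier proof is that of Bollig \emph{et al.}~\cite{BDFLLS21}, where
the present notion is called weak $k$-synchronizability. Di Giusto
\emph{et al.}~\cite{DFLL23} extend that framework to other communication models.
The logical approach yields more than the theorems above, for instance MSO model
checking. It does so at the price of definability results, a tree-width bound and
a general decidability theorem, none of which is needed here.

Delpy, Muscholl and Sutre~\cite{DMS26} obtain \textsc{Pspace} procedures by
automata techniques for a different notion, in which rounds are unbounded and the
sequence of rounds must itself be an execution. They note that a FIFO product of
rounds remains one when consecutive factors are dropped. This is a special case
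of Lemma~\ref{lem:del}. Example~\ref{ex:notfifo} shows why we need the general
case, where the erased events are scattered through the execution.

Finally, it is also decidable whether a mailbox system is $k$-synchronizable for
some $k$~\cite{DLL21}. That question involves exchanges of unbounded size, and it
would be interesting to know whether deleting messages inside an exchange gives
an equally short proof.

\end{document}
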